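\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\BG}{\mathsf{B}\mathbf{G}_{m}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{{\bf A short proof of the K{\"u}nneth isomorphism\\ for motivic twisted K-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

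\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spitzweck and {\O}stv{\ae}r which expresses the homological motivic twisted K-groups as a tensor product over the K-homology of $\PP^{\infty}$.
The argument writes first one and then the other factor of $\KGL\wedge\KGL$ as the colimit of the Bott tower.
Its only computation is the K-homology of projective spaces, for which a proof is included.
It uses no comodules, Landweber exactness, convergence of spectral sequences or comparison with topology.
It applies to every module over $\Sigma^{\infty}\PP^{\infty}_{+}$, shows that the higher Tor-groups vanish, and also reproves Khorami's theorem on topological twisted K-homology.
\end{abstract}

{\small\tableofcontents}

\section{Motivation}
\label{section:motivation}

A class in $H^{3}(X;\Z)$ determines a principal $\CP^{\infty}$-bundle $P\to X$ and a twisted form of the K-theory of the space $X$.
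The twisted theory goes back to Donovan and Karoubi \cite{DK} and to Rosenberg \cite{Rosenberg}.
In the approach of Ando, Blumberg and Gepner \cite{ABG}, its homology groups are the homotopy groups of
$\Sigma^{\infty}P_{+}\wedge_{\Sigma^{\infty}\CP^{\infty}_{+}}\KU$.
Khorami \cite{Khorami} discovered that they are given by the formula
\[
\KU_{\ast}(P)\otimes_{\KU_{\ast}(\CP^{\infty})}\KU_{\ast},
\]
although $\KU_{\ast}$ is not flat over $\KU_{\ast}(\CP^{\infty})$.

Spitzweck and {\O}stv{\ae}r \cite{SO} introduced twisted K-theory in motivic homotopy theory and established the corresponding formula there.
In both settings, the proofs known to us get around the failure of flatness by means of comodules over a Hopf algebroid.
The purpose of this note is to show that two flat base changes suffice.

\section{Main results}
\label{section:mainresults}

Fix a noetherian base scheme $S$ of finite dimension.
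The group structure on $\BG\simeq\PP^{\infty}$ makes $R=\Sigma^{\infty}\PP^{\infty}_{+}$ a commutative motivic ring spectrum.
The K-theory spectrum $K=\KGL$ is the $R$-algebra obtained by inverting the Bott element.
We write $\iota\colon R\to K$ for the structure map, $\eta\colon\unit\to K$ for the unit, $\mu\colon K\wedge K\to K$ for the multiplication, and
\[
\varepsilon=\mu\circ(1\wedge\iota)\colon K\wedge R\to K.
\]
Through $\varepsilon$, the coefficient ring $K_{\ast}$ is a module over $K_{\ast}(R)=\KGL_{\ast}(\PP^{\infty})$.

A twist of a motivic space $\X$ is a map $\tau\colon\X\to\B\BG$.
Its homotopy fiber $\X^{\tau}$ carries an action of $\PP^{\infty}$, and the homological twisted K-groups are defined in \cite{SO} by
\[
\KGL^{\tau}_{\ast}(\X)=\pi_{\ast}(\Sigma^{\infty}\X^{\tau}_{+}\wedge_{R}K).
\]
They are the target of the Dugger--Isaksen spectral sequence \cite[Proposition 7.7]{DI} for the ring spectrum $K\wedge R$,
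\begin{equation}
\label{equation:torss}
\Tor^{\KGL_{\ast}(\PP^{\infty})}_{a,(b,c)}(\KGL_{\ast}(\X^{\tau}),\KGL_{\ast})
\Longrightarrow
\KGL^{\tau}_{a+b,c}(\X).
\end{equation}
The result to be reproved is \cite[Theorem 2.2]{SO}, together with the vanishing statement from which it is derived there.

\begin{theorem}[Spitzweck--{\O}stv{\ae}r]
\label{theorem:twisted}
For every motivic space $\X$ and every twist $\tau$, the edge homomorphism of \eqref{equation:torss} is a natural isomorphism
\[
\KGL_{\ast}(\X^{\tau})\otimes_{\KGL_{\ast}(\PP^{\infty})}\KGL_{\ast}
\overset{\cong}{\longrightarrow}
\KGL^{\tau}_{\ast}(\X),
\]
and the Tor-groups in \eqref{equation:torss} vanish for $a>0$.
\end{theorem}

The geometry of the twist plays no role, and we prove the following more general statement.

\begin{theorem}
\label{theorem:modules}
For every $R$-module $M$, the product map
\[
K_{\ast}(M)\otimes_{K_{\ast}(R)}K_{\ast}
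\longrightarrow
\pi_{\ast}\bigl((K\wedge M)\wedge_{K\wedge R}K\bigr)\cong\pi_{\ast}(M\wedge_{R}K)
\]
is an isomorphism, and $\Tor_{a}^{K_{\ast}(R)}(K_{\ast}(M),K_{\ast})=0$ for $a>0$.
\end{theorem}

The proof takes place in the commutative diagram
\begin{equation}
\label{equation:diagram}
\vcenter{\xymatrix@C=3.5em{
K\wedge R \ar[r]^-{1\wedge\iota} \ar[dr]_-{\varepsilon} &
K\wedge K \ar[d]^-{\mu} &
K \ar[l]_-{\eta\wedge 1} \ar[dl]^-{\id} \\
& K. &
}}
\end{equation}
Both horizontal maps are flat.
A K{\"u}nneth formula therefore holds for one of the three downward maps if and only if it holds for the other two, and for the identity there is nothing to prove.

The proof in \cite{SO} is modelled on the 2010 preprint of \cite{Khorami}.
It shows that $\varepsilon_{\ast}$ is Landweber exact, in the sense of Hovey and Strickland \cite{HS}, for a certain Adams Hopf algebroid.
This step uses motivic Landweber exactness \cite{NSO} and Khorami's computation of a unit map in topology.
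The Tor-groups are then computed in Hovey's model category of complexes of comodules \cite{Hovey}, and the theorem follows from the strong convergence of \eqref{equation:torss}.

The closest earlier argument, and the shortest one we know, is a later topological proof by Khorami.
It is presented for higher chromatic analogues of $\KU$ in \cite[\S4]{Khorami2}, where the key lemmas for $\KU$ are attributed to the journal version of \cite{Khorami}.
That proof begins by inverting the Bott class.
A calculation with the coproduct and the antipode shows that the localized module is extended from its primitives.
It follows that the tensor product is a homology theory, which is finally compared with twisted K-homology by local triviality.

The idea of passing to $K_{\ast}K$ by localization is thus Khorami's, as is the insight that the resulting module is extended.
What we add is that it is extended already as a module spectrum, namely from $M\wedge_{R}K$.
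This removes both the calculation with comodules and the comparison of homology theories.

Section \ref{section:definitions} sets up two formal lemmas, and Section \ref{section:kunneth} proves the theorems.
Two questions are raised in Section \ref{section:problems}.
The standard computation for projective spaces is deferred to Section \ref{section:projective}.
The Chern character and the motivic (co)homology spectral sequences of \cite{SO} are independent of Theorem \ref{theorem:twisted}, and we do not revisit them.

\section{Definitions and first properties}
\label{section:definitions}

Ring spectra and algebras are commutative.
They and their modules are highly structured, for instance in motivic symmetric spectra \cite{Jardine}, and all smash products are derived.
We write $L_{\ast}=\pi_{\ast}L$ for the bigraded homotopy groups of $L$, and $K_{\ast}(L)=\pi_{\ast}(K\wedge L)$.
The motivic spheres are compact, so $\pi_{\ast}$ commutes with sequential homotopy colimits.

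The constant map and the inclusion induce two maps $\Sigma^{\infty}\PP^{1}_{+}\to R$.
Their difference factors through $\Sigma^{\infty}\PP^{1}=S^{2,1}$ and defines the Bott element $\beta\in R_{2,1}$.
As in \cite{SO}, we take for $K$ the ring spectrum $R[\beta^{-1}]$ constructed in \cite{RSO}, see also \cite{GS}.
Thus $\iota\beta$ is invertible in $K_{\ast}$, and as an $R$-module
\begin{equation}
\label{equation:bott}
K\cong\hocolim\bigl(R\overset{\beta}{\longrightarrow}\Sigma^{-2,-1}R\overset{\beta}{\longrightarrow}\Sigma^{-4,-2}R\longrightarrow\cdots\bigr).
\end{equation}
This model is part of the definition of $\KGL^{\tau}_{\ast}(\X)$.
The theorem that it represents homotopy algebraic K-theory \cite{GS}, \cite{SO-Bott} explains the terminology, but does not enter the proof.

We need the following case of the projective bundle theorem, which is proved in Section \ref{section:projective}.

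\begin{proposition}
\label{proposition:projective}
For $n\geq 0$, the $K$-module $\Sigma^{\infty}\PP^{n}_{+}\wedge K$ is a wedge of $n+1$ copies of $K$.
\end{proposition}

The next definition and lemma are the usual way of obtaining K{\"u}nneth isomorphisms from flatness, cf.~\cite[Part III]{Adams}.

\begin{definition}
Let $E$ be a ring spectrum.
We call an $E$-module $F$ \emph{flat} if $F_{\ast}$ is a flat $E_{\ast}$-module and the product map
\begin{equation}
\label{equation:product}
L_{\ast}\otimes_{E_{\ast}}F_{\ast}\longrightarrow\pi_{\ast}(L\wedge_{E}F)
\end{equation}
is an isomorphism for every $E$-module $L$.
A ring map $E\to F$ is flat if it makes $F$ a flat $E$-module.
\end{definition}

\begin{lemma}
\label{lemma:closure}
The flat $E$-modules include $E$ and are closed under the suspensions $\Sigma^{p,q}$ for $p,q\in\Z$, finite wedges and sequential homotopy colimits.
\end{lemma}
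\begin{proof}
The case $F=E$ is clear.
As functors of $F$, both $F_{\ast}$ and the two sides of \eqref{equation:product} turn the listed operations into shifts, finite sums and sequential colimits.
These preserve flat modules and isomorphisms.
\end{proof}

Now fix an $R$-module $M$.
For an $R$-algebra $E$, consider the $E_{\ast}$-module
\[
H(E)=\pi_{\ast}(M\wedge_{R}E).
\]
A map of $R$-algebras $f\colon E\to F$ induces $H(E)\to H(F)$, whose $F_{\ast}$-linear extension we denote by
\[
\kappa_{f}\colon H(E)\otimes_{E_{\ast}}F_{\ast}\longrightarrow H(F).
\]
Since $(M\wedge_{R}E)\wedge_{E}F\cong M\wedge_{R}F$, this is the product map \eqref{equation:product} for $L=M\wedge_{R}E$.

\begin{definition}
The map $f$ is \emph{good} (for $M$) if $\kappa_{f}$ is an isomorphism and $\Tor_{a}^{E_{\ast}}(H(E),F_{\ast})=0$ for all $a>0$.
\end{definition}

\begin{lemma}
\label{lemma:cancellation}
Let $f\colon E\to F$ and $g\colon F\to G$ be maps of $R$-algebras, with $f$ flat.
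Then $g$ is good if and only if $gf$ is good.
\end{lemma}
\begin{proof}
By flatness $\kappa_{f}$ is an isomorphism.
As $\kappa_{gf}=\kappa_{g}\circ(\kappa_{f}\otimes_{F_{\ast}}G_{\ast})$, the map $\kappa_{gf}$ is an isomorphism exactly when $\kappa_{g}$ is.
If $P_{\bullet}$ is a free $E_{\ast}$-resolution of $H(E)$, then $P_{\bullet}\otimes_{E_{\ast}}F_{\ast}$ is a free $F_{\ast}$-resolution of $H(F)$, again by flatness.
Hence $\Tor_{a}^{E_{\ast}}(H(E),G_{\ast})\cong\Tor_{a}^{F_{\ast}}(H(F),G_{\ast})$ for all $a$.
\end{proof}

\section{The K{\"u}nneth isomorphism}
\label{section:kunneth}

Let $R$ act on $K\wedge R$ and on $K\wedge K$ through the right-hand factor.
Then \eqref{equation:diagram} is a commutative diagram of $R$-algebras.

\begin{lemma}
\label{lemma:twoflatmaps}
The maps $1\wedge\iota\colon K\wedge R\to K\wedge K$ and $\eta\wedge 1\colon K\to K\wedge K$ are flat.
\end{lemma}
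\begin{proof}
Substituting \eqref{equation:bott} for the right-hand factor gives an isomorphism of $K\wedge R$-modules
\[
K\wedge K\cong\hocolim_{m}\Sigma^{-2m,-m}(K\wedge R).
\]
Substituting it for the left-hand factor gives an isomorphism of $K$-modules, with $K$ acting on the right-hand factor,
\[
K\wedge K\cong\hocolim_{m}\Sigma^{-2m,-m}(R\wedge K),
\quad\text{where}\quad
R\wedge K\cong\hocolim_{n}\Sigma^{\infty}\PP^{n}_{+}\wedge K.
\]
Both claims now follow from Lemma \ref{lemma:closure}, using Proposition \ref{proposition:projective} for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:modules}]
Since $H(K\wedge R)=K_{\ast}(M)$, the theorem says precisely that $\varepsilon$ is good.
The identity of $K$ is good, and it equals $\mu\circ(\eta\wedge 1)$.
By Lemmas \ref{lemma:twoflatmaps} and \ref{lemma:cancellation}, $\mu$ is good.
By the same two lemmas, so is $\mu\circ(1\wedge\iota)=\varepsilon$.
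\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:twisted}]
Apply Theorem \ref{theorem:modules} to $M=\Sigma^{\infty}\X^{\tau}_{+}$.
The product map is natural in $M$, hence in $(\X,\tau)$, and it only remains to recall why it is the edge homomorphism.
Put $E=K\wedge R$ and $L=K\wedge M$.
The construction of \eqref{equation:torss} starts from a wedge $Q$ of suspensions of $E$ and an $E$-module map $Q\to K$ which is surjective on $\pi_{\ast}$.
The edge homomorphism is the factorization of
\[
L_{\ast}\otimes_{E_{\ast}}Q_{\ast}\cong\pi_{\ast}(L\wedge_{E}Q)\longrightarrow\pi_{\ast}(L\wedge_{E}K)
\]
through the quotient $L_{\ast}\otimes_{E_{\ast}}K_{\ast}$.
By naturality of \eqref{equation:product}, this is the product map.
\end{proof}

\begin{remark}
The two flat maps give isomorphisms of $K_{\ast}K$-modules
\[
K_{\ast}(M)\otimes_{K_{\ast}(R)}K_{\ast}K
\;\cong\; H(K\wedge K)\;\cong\;
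\pi_{\ast}(M\wedge_{R}K)\otimes_{K_{\ast}}K_{\ast}K.
\]
The left side is $K_{\ast}(M)$ with the Bott class of $R$ inverted.
This is the counterpart of \cite[Proposition 9]{Khorami2}, with the twisted K-groups themselves in place of the primitives.
\end{remark}

\begin{remark}
By Snaith's theorem \cite{Snaith}, $\KU\simeq\Sigma^{\infty}\CP^{\infty}_{+}[\beta^{-1}]$.
Moreover, $\Sigma^{\infty}\CP^{n}_{+}\wedge\KU$ is a free $\KU$-module.
The proof above therefore applies word for word to ordinary spectra, and for $M=\Sigma^{\infty}P_{+}$ it gives Khorami's theorem.
\end{remark}

\section{Further problems and questions}
\label{section:problems}

The proof of Theorem \ref{theorem:modules} works for any map of ring spectra $R\to K$ for which the two horizontal maps in \eqref{equation:diagram} are flat.
Khorami \cite{Khorami} asks for an analogue of his formula in real K-theory, and \cite{SO} proposes twists of hermitian K-theory.

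\begin{problem}
For which ring spectra $R$ mapping to real or hermitian K-theory does the conclusion of Theorem \ref{theorem:modules} hold?
\end{problem}

In cohomology the Bott tower becomes an inverse system, so our argument does not apply to the cohomological twisted theory $\KGL_{\tau}$ of \cite{SO}.

\begin{problem}
Describe $\KGL_{\tau}^{\ast}(\X)$ in terms of $\KGL^{\ast}(\X^{\tau})$ and the action of $\PP^{\infty}$.
\end{problem}

\section{The K-homology of projective spaces}
\label{section:projective}

Proposition \ref{proposition:projective} is well known for periodic oriented ring spectra, cf.~\cite[\S2]{GS} and \cite{NSO}.
We include the standard argument, which to our knowledge goes back to Morel.
It uses only homotopy invariance, Zariski excision and the invertibility of $\iota\beta$.

For a pointed motivic space $Y$ put $\widetilde{K}^{0}(Y)=[\Sigma^{\infty}Y,K]$, and for an unpointed one put $K^{0}(Y)=\widetilde{K}^{0}(Y_{+})$.
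A class in $\widetilde{K}^{0}(Y)$ extends to a $K$-module map $\Sigma^{\infty}Y\wedge K\to K$.
Call the class a \emph{generator} if this map is an isomorphism.
Generators are preserved by motivic weak equivalences and by external products.

Let $x=1-\iota\in K^{0}(\PP^{\infty})$.
By the definition of $\beta$, the restriction of $x$ to $\PP^{1}$ is the reduced class $\iota\beta$.
This is a generator because it is invertible in $K_{\ast}$.
For a linear embedding $f\colon\PP^{m}\to\PP^{r}$, the $\A^{1}$-homotopy $(z,t)\mapsto[tf(z):(1-t)z]$ in $\PP^{r+m+1}$ joins $f$ to a map that does not depend on $f$.
So $f^{\ast}x$ is independent of $f$.
In particular, $x$ vanishes at every coordinate point $e_{i}$, and it restricts to a generator on every coordinate line, pointed at either of its coordinate points.

\begin{proof}[Proof of Proposition \ref{proposition:projective}]
We show by induction on $n$ that the $K$-module map
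\[
(1,x,\dots,x^{n})\colon\Sigma^{\infty}\PP^{n}_{+}\wedge K\longrightarrow K^{\vee(n+1)}
\]
is an isomorphism.
This is clear for $n=0$.
For $n>0$ let $U_{i}=\{z_{i}\neq 0\}\subset\PP^{n}$, and let $U=U_{0}\cup\dots\cup U_{n-1}=\PP^{n}\smallsetminus e_{n}$.
We first show that $x^{n}$ lifts to a generator of $\widetilde{K}^{0}(\PP^{n}/U)$.

Let $i<n$.
Since $U_{i}$ contracts to $e_{i}$, the class $x$ lifts to some $x_{i}\in\widetilde{K}^{0}(\PP^{n}/U_{i})$.
Let $\ell_{i}$ be the line through $e_{i}$ and $e_{n}$.
As $\ell_{i}\cap U_{i}$ also contracts to $e_{i}$, the restriction of $x_{i}$ to $\ell_{i}/(\ell_{i}\cap U_{i})$ is a generator.
Under the identification $U_{n}=\A^{n}$, the affine line $\ell_{i}\cap U_{n}$ is the $i$th axis.
By excision, $x_{i}$ restricts on this axis to a generator $y_{i}\in\widetilde{K}^{0}(\A^{1}/(\A^{1}\smallsetminus 0))$.
By homotopy invariance, the restriction of $x_{i}$ to $U_{n}/(U_{n}\cap U_{i})$ is the pullback of $y_{i}$ along the $i$th projection.

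The relative cup product $x_{0}\cdots x_{n-1}\in\widetilde{K}^{0}(\PP^{n}/U)$ lifts $x^{n}$.
By the previous paragraph, its pullback along the excision equivalence
\[
\bigl(\A^{1}/(\A^{1}\smallsetminus 0)\bigr)^{\wedge n}\simeq\A^{n}/(\A^{n}\smallsetminus 0)\overset{\simeq}{\longrightarrow}\PP^{n}/U
\]
is the external product of $y_{0},\dots,y_{n-1}$.
Hence it is a generator.

Finally, consider the cofiber sequence
\[
\Sigma^{\infty}U_{+}\wedge K\longrightarrow\Sigma^{\infty}\PP^{n}_{+}\wedge K\longrightarrow\Sigma^{\infty}(\PP^{n}/U)\wedge K.
\]
The scheme $U$ is a line bundle over $\PP^{n-1}$.
By induction, $(1,x,\dots,x^{n-1})$ therefore identifies the left term with $K^{\vee n}$.
These classes are defined on all of $\PP^{n}$, so they split the sequence.
The lift of $x^{n}$ identifies the right term with $K$, which completes the induction.
\end{proof}

\end{document}
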